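\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\nul}{{\bf 0}}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\mes}{mes}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the error estimate for \\ multivariate Kantorovich--Kotelnikov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Kolomoitsev and Skopina that bounds the $L_p$-error of Kantorovich--Kotelnikov operators by the modulus of smoothness of order $n$. The error is expressed exactly through finitely many averages of $n$-th differences of the approximated function, and the estimate is read off from this identity. Apart from elementary analysis, only M.~Riesz's theorem on partial Fourier integrals is used.
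\end{abstract}

\section{Introduction}

Given a dilation matrix $M$ with $m=|\det M|$ and functions $\phi$, $\w\phi$ on $\rd$, the multivariate Kantorovich--Kotelnikov operator is defined by
$$
Q_jf(x)=\sum_{k\in\zd}\bigg(m^j\int_{\rd}f(u)\overline{\w\phi(M^ju+k)}\,du\bigg)\phi(M^jx+k),\quad j\in\Z.
$$
For $d=1$ and $\w\phi=\chi_{[0,1]}$, this is the sampling series of~\cite{BBSV}, in which local means of $f$ take the place of its values. Error estimates for compactly supported $\phi$ and $\w\phi$ can be found in~\cite{Jia2}. Band-limited kernels, which need not be integrable, were treated by Kolomoitsev and Skopina. Their main result~\cite[Theorem~17]{KS17} is as follows (see Section~2 for the notation).

\medskip

\noindent{\bf Theorem A.} {\it Let $1<p<\infty$, $1/p+1/q=1$, $n\in\N$, $\phi\in\mathcal B$, and $\w\phi\in\mathcal B\cup\mathcal L_q$. Assume that $\supp\h\phi\subset B_{1-\varepsilon}$ and $\h\phi,\h{\w\phi}\in C^{n+d+1}(B_\delta)$ for some $\varepsilon\in(0,1)$ and $\delta>0$, and that $D^\beta(1-\h\phi\overline{\h{\w\phi}})(\nul)=0$ for $[\beta]<n$. Then
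$$
\|f-Q_jf\|_p\le C\,\omega_n(f,\|M^{-j}\|)_p,\quad f\in L_p,
$$
with $C$ independent of $f$ and $j$.}

\medskip

The proof in~\cite{KS17} starts from boundedness and reproduction results taken from earlier papers and first treats the case where $\h\phi\overline{\h{\w\phi}}=1$ near the origin. It then adds a correction to $\w\phi$ and estimates the coefficients of the correction for $f$ in a Sobolev space. Jackson's theorem and an inequality of Nikol'skii--Stechkin type finally lead back to $L_p$.

In~\cite{KS21}, Theorem~A was extended to distributions $\w\phi$ and to anisotropic and fractional moduli (see also~\cite{KS22}). That work combines near-best band-limited approximations with a Plancherel--P\'olya type inequality and Fourier multiplier theorems. The usual pattern of such proofs is isolated, for univariate operators, in the recent paper~\cite{K26}. One bounds the error on polynomials or band-limited functions by their $n$-th derivatives, and then passes to the modulus of smoothness by the Jackson and Nikol'skii--Stechkin--Boas inequalities.

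In this paper, we replace the passage through derivatives of $f$ or its approximants by one identity. For a Schwartz function $G$, the average of differences
$$
A_Gf=\int_{\rd}\h G(h)\,\Delta_h^nf\,dh
$$
is trivially dominated by $\omega_n(f,1)_p$. Its Fourier symbol is again an $n$-th difference, namely $\Delta_\xi^nG(\nul)$. This symbol equals $1$ away from the origin if $G$ is a bump function, and it reproduces $G$ near the origin, up to a constant factor, if $G$ is there a monomial of degree $n$. These two choices give
\begin{equation}\label{id}
f-Q_0f=(I-Q_0)A_\eta f+\sum_{[\alpha]=n}K_\alpha*A_{G_\alpha}f,\qquad K_\alpha\in L_1,
\end{equation}
and Theorem~A follows at once from the boundedness of $Q_0$, which we also prove. No best approximations, Sobolev spaces, $K$-functionals, or inequalities for entire functions are needed.

Several ingredients are known. The function $f-A_\eta f$ is the classical approximant from the proof of Jackson's theorem~\cite[Sec.~5.2]{Nik}. Comparing two operators by dividing their symbols is the method of Shapiro~\cite{Sh} and Boman~\cite{Bo}. It was applied to $Q_j$, with derivatives in place of differences, in~\cite{KS21,KS22}, which are the works closest to ours. Lemmas~\ref{lemB} and~\ref{lemQ} below are standard in this theory (cf.~\cite{Jia1,KS17,KS21}). What we add is the use of the averages $A_{G_\alpha}$ and the resulting identity~\eqref{id}.

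Section~2 fixes the notation and states the only result that we quote. Section~3 contains three lemmas. In Section~4 we prove Theorem~A under slightly weaker assumptions, together with its analogue for $p=1,\infty$. Two special cases are considered in Section~5.

\section{Notation and basic facts}

We write $B_r=\{x\in\rd:|x|\le r\}$, $\td=[-\frac12,\frac12]^d$, and $[\alpha]=\alpha_1+\dots+\alpha_d$ for $\alpha\in\zd_+$. The norm in $L_p=L_p(\rd)$ is $\|\cdot\|_p$, the exponent $q$ is always conjugate to $p$, and $\mathcal S$ is the Schwartz class. Further, $\langle f,g\rangle=\int_{\rd}f\overline g$ and
$$
\mathcal Ff(\xi)=\h f(\xi)=\int_{\rd}f(x)e^{-2\pi i(x,\xi)}\,dx .
$$
Functions that agree almost everywhere are identified.

A dilation matrix is a real $d\times d$ matrix $M$ with all eigenvalues outside the closed unit disc; only its invertibility will matter. With $\psi_{jk}=m^{j/2}\psi(M^j\cdot+k)$, we have $Q_jf=\sum_{k\in\zd}\langle f,\w\phi_{jk}\rangle\phi_{jk}$.

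The class $\mathcal B$ consists of the functions $\mathcal F^{-1}\theta$, where $\theta$ vanishes outside a box $\Pi=[a_1,b_1]\times\dots\times[a_d,b_d]$ and $\theta|_\Pi\in C^d(\Pi)$. The class $\mathcal L_p$, $1\le p\le\infty$, consists of the functions $\psi$ with
$$
\|\psi\|_{\mathcal L_p}:=\bigg\|\sum_{k\in\zd}|\psi(\cdot+k)|\bigg\|_{L_p(\td)}<\infty .
$$
Clearly, $\mathcal S\subset\mathcal L_p\subset\mathcal L_1=L_1$, and every function in $\mathcal B\cup\mathcal L_p$ has a bounded Fourier transform.

Differences and moduli of smoothness are given by
$$
\Delta_h^nf(x)=\sum_{\nu=0}^n(-1)^\nu\binom n\nu f(x+\nu h),\qquad
\omega_n(f,t)_p=\sup_{|h|<t}\|\Delta_h^nf\|_p .
$$
Let $\tau_h$ be the shift by $h$ and $N=\lfloor|h|\rfloor+1$. Since $\Delta_h^n=\big(\sum_{i=0}^{N-1}\tau_{ih/N}\big)^n\Delta_{h/N}^n$, we have
\begin{equation}\label{mod}
\|\Delta_h^nf\|_p\le(1+|h|)^n\omega_n(f,1)_p,\quad h\in\rd.
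\end{equation}

Throughout, $s=\lfloor d/2\rfloor+1$. If $\h K\in C^s(\rd)$ has compact support, then $K\in L_1$. Indeed, $(1+|x|)^sK\in L_2$ by Plancherel's theorem, while $(1+|x|)^{-s}\in L_2$.

Finally, we recall M.~Riesz's theorem (see~\cite[Ch.~IV, \S4]{Stein}): \emph{if $1<p<\infty$, then
\begin{equation}\label{Riesz}
\|\mathcal F^{-1}(\chi_R\h u)\|_p\le c_{p,d}\|u\|_p
\end{equation}
for all $u\in\mathcal S$ and all boxes $R$ with edges parallel to the coordinate axes.}

\section{Auxiliary results}

The first lemma provides the boundedness of $Q_0$.

\begin{lem}\label{lemB}
Let $\psi\in\mathcal L_p$ with $1\le p\le\infty$, or let $\psi\in\mathcal B$ and $1<p<\infty$. Then, for all finitely supported sequences $c=\{c_k\}_{k\in\zd}$ and all $f\in L_q$,
\begin{equation}\label{syn}
\bigg\|\sum_kc_k\psi_{0k}\bigg\|_p\le C\|c\|_{\ell_p},\qquad
\big\|\{\langle f,\psi_{0k}\rangle\}_k\big\|_{\ell_q}\le C\|f\|_q,
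\end{equation}
where $C$ depends only on $\psi$ and $p$.
\end{lem}

{\bf Proof.} The second inequality is dual to the first, because $\sum_k\overline{c_k}\langle f,\psi_{0k}\rangle=\langle f,\sum_kc_k\psi_{0k}\rangle$. So it suffices to prove the first.

Let $\psi\in\mathcal L_p$. For fixed $x$, Young's inequality for sequences gives
$$
\bigg\|\Big\{\sum_kc_k\psi(x+l+k)\Big\}_{l\in\zd}\bigg\|_{\ell_p}\le\|c\|_{\ell_p}\sum_k|\psi(x+k)|.
$$
Taking the $L_p(\td)$-norm in $x$, we get the claim with $C=\|\psi\|_{\mathcal L_p}$.

Let $\psi=\mathcal F^{-1}\theta\in\mathcal B$. Applying the fundamental theorem of calculus in each variable, we have, for $\xi\in\Pi$,
$$
\theta(\xi)=\sum_{E\subset\{1,\dots,d\}}\ \int_{\prod_{i\in E}[a_i,\xi_i]}\Big(\prod_{i\in E}\partial_i\Big)\theta(t)\,\prod_{i\in E}dt_i,
$$
where $t_i=a_i$ for $i\notin E$, and the term with $E=\emptyset$ is $\theta(a_1,\dots,a_d)$. In other words, there is a finite complex measure $\mu$ on $\Pi$ such that
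$$
\theta(\xi)=\int_\Pi\chi_{\Pi_t}(\xi)\,d\mu(t),\quad\xi\in\rd,\qquad\Pi_t=[t_1,b_1]\times\dots\times[t_d,b_d].
$$
Take $\Phi\in\mathcal S$ with $\h\Phi=1$ on $\Pi$ and put $u=\sum_kc_k\Phi_{0k}$. Then
$$
\sum_kc_k\psi_{0k}=\mathcal F^{-1}(\theta\h u)=\int_\Pi\mathcal F^{-1}(\chi_{\Pi_t}\h u)\,d\mu(t).
$$
By Minkowski's inequality and~\eqref{Riesz}, the $L_p$-norm of this function is at most $c_{p,d}|\mu|(\Pi)\|u\|_p$. By the first case, $\|u\|_p\le\|\Phi\|_{\mathcal L_p}\|c\|_{\ell_p}$.~$\Diamond$

\medskip

Now let $1<p<\infty$, $\phi\in\mathcal B$, and $\w\phi\in\mathcal B\cup\mathcal L_q$. Apply the first inequality in~\eqref{syn} to $\phi$, and the second, with $p$ and $q$ interchanged, to $\w\phi$. It follows that the series $Q_0f$ converges unconditionally in $L_p$ and
\begin{equation}\label{Qb}
\|Q_0f\|_p\le C\|f\|_p,\quad f\in L_p.
\end{equation}

The next lemma says that $Q_0$ acts on low frequencies as a Fourier multiplier.

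\begin{lem}\label{lemQ}
Let $\phi\in\mathcal B$, $\w\phi\in\mathcal B\cup L_1$, and $0<r<1/2$. Suppose that $\h\phi=0$ on $l+B_r$ for all $l\in\zd\setminus\{\nul\}$. If $g\in\mathcal S$ and $\supp\h g\subset B_r$, then the series $Q_0g$ converges in $L_2$ and $\h{Q_0g}=\h\phi\,\overline{\h{\w\phi}}\,\h g$.
\end{lem}

{\bf Proof.} The function $H=\overline{\h{\w\phi}}\,\h g$ is bounded and supported in $B_r\subset\td$. By Parseval's formula,
$$
\langle g,\w\phi_{0k}\rangle=\int_{\td}H(\xi)e^{-2\pi i(k,\xi)}\,d\xi .
$$
These are the Fourier coefficients of the periodic function $\sum_lH(\cdot-l)$, whose Fourier series converges to it in $L_2$ on every bounded set. Since $\h\phi$ is bounded and compactly supported, we obtain, with convergence in $L_2$,
$$
\h{Q_0g}(\xi)=\h\phi(\xi)\sum_k\langle g,\w\phi_{0k}\rangle e^{2\pi i(k,\xi)}=\h\phi(\xi)\sum_lH(\xi-l).
$$
The terms with $l\ne\nul$ vanish by the assumption on $\h\phi$.~$\Diamond$

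\medskip

The last lemma turns differences of $f$ into differences on the Fourier side.

\begin{lem}\label{lemA}
Let $n\in\N$, $G\in\mathcal S$, and $A_Gf(x)=\int_{\rd}\h G(h)\Delta_h^nf(x)\,dh$. Then
\begin{align}
\|A_Gf\|_p&\le C_{G,n}\,\omega_n(f,1)_p,&&f\in L_p,\quad 1\le p\le\infty,\label{A1}\\
\h{A_Gf}(\xi)&=\Delta_\xi^nG(\nul)\,\h f(\xi),&&f\in\mathcal S.\label{A2}
\end{align}
\end{lem}

{\bf Proof.} Minkowski's inequality and~\eqref{mod} give~\eqref{A1} with $C_{G,n}=\int_{\rd}|\h G(h)|(1+|h|)^n\,dh$. By Fubini's theorem and Fourier inversion,
$$
\h{A_Gf}(\xi)=\h f(\xi)\sum_{\nu=0}^n(-1)^\nu\binom n\nu\int_{\rd}\h G(h)e^{2\pi i(h,\nu\xi)}\,dh
=\h f(\xi)\sum_{\nu=0}^n(-1)^\nu\binom n\nu G(\nu\xi),
$$
which is~\eqref{A2}.~$\Diamond$

\section{Main results}

The following theorem contains Theorem~A. Indeed, $s\le d+1$, and so the assumptions of Theorem~A imply (i) and (ii) below for any positive $r<\min\{\varepsilon,\delta,1/2\}$.

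\begin{theo}\label{main}
Let $1<p<\infty$, $n\in\N$, $\phi\in\mathcal B$, and $\w\phi\in\mathcal B\cup\mathcal L_q$. Suppose that, for some $r\in(0,1/2)$,

\smallskip

\noindent{\rm (i)} $\h\phi=0$ on $l+B_r$ for all $l\in\zd\setminus\{\nul\}$;

\smallskip

\noindent{\rm (ii)} $F:=1-\h\phi\overline{\h{\w\phi}}$ belongs to $C^{n+s}(B_r)$, and $D^\beta F(\nul)=0$ for $[\beta]<n$.

\smallskip

\noindent Then, for all $f\in L_p$ and $j\in\Z$,
\begin{equation}\label{est}
\|f-Q_jf\|_p\le C\sup_{|h|<1}\|\Delta_{M^{-j}h}^nf\|_p\le C\,\omega_n(f,\|M^{-j}\|)_p,
\end{equation}
where $C$ is independent of $f$, $j$, and $M$.
\end{theo}

{\bf Proof.} The second inequality is obvious. For $f_j=f(M^{-j}\cdot)$ we have
$$
f_j-Q_0f_j=(f-Q_jf)(M^{-j}\cdot),\qquad\Delta_h^nf_j=(\Delta_{M^{-j}h}^nf)(M^{-j}\cdot).
$$
Hence it suffices to consider $j=0$. We construct the functions $\eta$, $G_\alpha$, $K_\alpha$ and verify~\eqref{id}.

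Take $\eta\in\mathcal S$ with $\eta(\nul)=1$ and $\supp\eta\subset B_{r/2}$. Then
$$
\lambda(\xi):=1-\Delta_\xi^n\eta(\nul)=\sum_{\nu=1}^n(-1)^{\nu+1}\binom n\nu\eta(\nu\xi)
$$
is infinitely differentiable and supported in $B_{r/2}$.

For $[\alpha]=n$, take $G_\alpha\in\mathcal S$ such that $G_\alpha(\xi)=(-1)^n\xi^\alpha/n!$ on $B_{nr}$. Since $\sum_{\nu=0}^n(-1)^\nu\binom n\nu\nu^n=(-1)^nn!$, we have
\begin{equation}\label{mon}
\Delta_\xi^nG_\alpha(\nul)=\xi^\alpha,\quad\xi\in B_r.
\end{equation}

By (ii) and Taylor's formula, for $\xi\in B_r$,
\begin{equation}\label{tay}
F(\xi)=\sum_{[\alpha]=n}\xi^\alpha F_\alpha(\xi),\qquad
F_\alpha(\xi)=\frac n{\alpha!}\int_0^1(1-t)^{n-1}(D^\alpha F)(t\xi)\,dt,
\end{equation}
and $F_\alpha\in C^s(B_r)$. The product $\lambda F_\alpha$, extended by zero, is a compactly supported function in $C^s(\rd)$. Therefore $\lambda F_\alpha=\h{K_\alpha}$ with $K_\alpha\in L_1$.

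Let $f\in\mathcal S$ and $g=f-A_\eta f$. By~\eqref{A2}, $\h g=\lambda\h f$, so Lemma~\ref{lemQ} applies to $g$. Using this lemma and then~\eqref{tay}, \eqref{mon}, and~\eqref{A2}, we obtain
$$
\mathcal F(g-Q_0g)=F\lambda\h f=\sum_{[\alpha]=n}\lambda F_\alpha\,\xi^\alpha\h f=\sum_{[\alpha]=n}\h{K_\alpha}\,\h{A_{G_\alpha}f}.
$$
Since $f=A_\eta f+g$, this is identity~\eqref{id} for $f\in\mathcal S$. All operators in~\eqref{id} are bounded in $L_p$, so it holds for every $f\in L_p$ by density. Now~\eqref{Qb} and~\eqref{A1} give
$$
\|f-Q_0f\|_p\le\|I-Q_0\|_{L_p\to L_p}\|A_\eta f\|_p+\sum_{[\alpha]=n}\|K_\alpha\|_1\|A_{G_\alpha}f\|_p\le C\,\omega_n(f,1)_p.\quad\Diamond
$$

\begin{rem}
{\rm The use of~\eqref{Riesz} cannot be avoided, because Theorem~A implies it. Indeed, for $d=1$ and $\phi(x)=\w\phi(x)=(\sin\pi x)/(\pi x)$, the operator $Q_0$ is the multiplier with symbol $\chi_{[-1/2,1/2]}$, and Theorem~A shows that it is bounded in $L_p$. Dilation, modulation, and iteration over the variables then give~\eqref{Riesz}.}
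\end{rem}

The same identity covers the endpoint exponents, and so it also yields~\cite[Theorem~$17'$]{KS17}.

\medskip

\noindent{\bf Theorem~\ref{main}\,$'$} {\it Let $p=1$ or $p=\infty$, $n\in\N$, $\phi\in\mathcal B\cap\mathcal L_p$, and $\w\phi\in\mathcal L_q$. If conditions {\rm (i)} and {\rm (ii)} hold, then~\eqref{est} is valid for all $f\in L_p$ and $j\in\Z$.}

\medskip

{\bf Proof.} Inequality~\eqref{Qb} follows from the first case of Lemma~\ref{lemB}. For $p=\infty$, the series $Q_0f$ converges absolutely almost everywhere. The proof of Theorem~\ref{main} now applies without change, except for the density argument when $p=\infty$.

Any $f\in L_\infty$ is the almost everywhere limit of a uniformly bounded sequence in $\mathcal S$. The operators $Q_0$ and $A_G$ and the convolutions with $K_\alpha$ preserve this kind of convergence, by the dominated convergence theorem. Hence~\eqref{id} extends from $\mathcal S$ to $L_\infty$.~$\Diamond$

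\section{Special cases}

I. Let $\sinc x=\prod_{\nu=1}^d(\sin\pi x_\nu)/(\pi x_\nu)$, so that $\h{\sinc}=\chi_{\td}$. The support condition of Theorem~A holds for this kernel only when $d\le3$, whereas condition (i) holds for all $d$. Thus the following statement from~\cite[Sec.~6]{KS17} is a direct consequence of Theorem~\ref{main} in every dimension.

\begin{prop}
Let $1<p<\infty$, and let $U\subset\rd$ be a bounded set of positive measure. Then, for all $f\in L_p$ and $j\in\Z$,
$$
\bigg\|f-\sum_{k\in\zd}\frac{m^j}{\mes U}\int_{M^{-j}U}f(t-M^{-j}k)\,dt\;\sinc(M^j\cdot+k)\bigg\|_p\le C\,\omega_1(f,\|M^{-j}\|)_p,
$$
with $C$ independent of $f$ and $j$. If $\int_Ux\,dx=\nul$, then $\omega_1$ may be replaced by $\omega_2$.
\end{prop}

{\bf Proof.} Take $\phi=\sinc$ and $\w\phi=\chi_U/\mes U$. Near the origin,
$$
F(\xi)=1-\frac1{\mes U}\int_Ue^{2\pi i(x,\xi)}\,dx .
$$
This function is smooth and $F(\nul)=0$. Moreover, $\nabla F(\nul)=\nul$ if $\int_Ux\,dx=\nul$. It remains to apply Theorem~\ref{main} with $n=1$ or $n=2$.~$\Diamond$

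\medskip

II. Suppose that (i) holds and $\h\phi\overline{\h{\w\phi}}=1$ on $B_r$, that is, $\phi$ and $\w\phi$ are strictly compatible in the sense of~\cite{KS17}. Then (ii) holds for every $n$, all the kernels $K_\alpha$ vanish, and~\eqref{id} reduces to
$$
f-Q_0f=(I-Q_0)A_\eta f.
$$
So Theorem~\ref{main} also contains~\cite[Theorem~14]{KS17}.

\end{document}
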